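\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Id}{\mathrm{Id}}

\title{A Sharp Condition for Global Stability of the Endemic Equilibrium in Spatial SIS Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The endemic equilibrium of the SIS model of Allen, Bolker, Lou and Nevai is shown to be globally stable, on every domain or network and for all movement rates, when the ratio of the recovery rate to the transmission rate ranges in an interval $[m,M]\subset(0,1)$ with $m\ge M(2M-1)$. The proof selects a suitable member of a family of convex Liapunov functionals. On networks the condition is optimal: if it fails and the two movement rates differ, then periodic solutions exist on some directed cycle. Finally, on a given domain, global stability is proved for all transmission and recovery rates when the quotient of the diffusion rates is close to one.
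\end{abstract}

\maketitle

\section{Introduction}

The SIS model
\begin{align*}
\partial_t S&= d_S\Delta S-\beta(x)\frac{SI}{S+I}+\gamma(x) I\,,\\
\partial_t I&= d_I\Delta I+\beta(x)\frac{SI}{S+I}-\gamma(x) I\,,
\end{align*}
describes susceptible and infected individuals moving in a heterogeneous habitat, where $\beta$ and $\gamma$ are the local rates of transmission and recovery. It was introduced by Allen, Bolker, Lou and Nevai \cite{ABLN08}. Its counterpart on a network of patches is due to the same authors \cite{ABLN07} and is extended to asymmetric movement in \cite{CSSW20}. In each setting there is a unique endemic equilibrium when the basic reproduction number exceeds one. Its stability is left open in \cite{ABLN08}, and it was long conjectured to attract every solution in which the disease is present.

Peng and Liu \cite{PL09} confirmed the conjecture when $d_S=d_I$ and when $\gamma/\beta$ is constant. In the second case the equilibrium is constant too. Liapunov functions for special cases of the network model are constructed in \cite{SW23}. Bai, Du, Li and Zhou \cite{BDLZ25} gave a stability criterion for non-constant equilibria with $d_S\ne d_I$, which to our knowledge concerns local stability. Recently, Li, Song, Zhang and Zhou \cite{LSZZ26} disproved the conjecture by constructing periodic solutions on an interval, even with $\beta>\gamma$ everywhere. The problem is therefore to locate the border between the two behaviors: how much may $\gamma/\beta$ vary before global stability can be lost?

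We answer this question exactly for the network model, and we prove global stability under the same condition for the diffusive model. We know of no earlier global result for non-constant equilibria that holds for all $d_S$ and $d_I$. Our starting point is an observation of Lauren\c{c}ot and Walker \cite{LW25} on the reversible Gray-Scott model. When a reaction converts one species into another at a rate such as $u_2^2(u_1-k_2u_2)$, a non-negative factor times a linear form, \emph{every} convex function of the scaled concentrations generates a Liapunov functional. The SIS reaction has this form, since it equals
\begin{equation*}
\frac{I}{S+I}\big[(\beta-\gamma)S-\gamma I\big]\,.
\end{equation*}
Here the linear form depends on $x$. We therefore scale by the non-constant equilibrium, as in the general relative entropy method for linear equations \cite{MMP05}. This produces an additional term with no sign. We then use the freedom in the choice of the convex function to absorb it, and a negative power with a precisely tuned exponent does so in the optimal range.

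\section{Main Results}

Let $d_S,d_I>0$ and set
\begin{equation*}
g(S,I):=\beta\frac{SI}{S+I}-\gamma I\,,\qquad g(0,0):=0\,.
\end{equation*}
This function is Lipschitz continuous on $[0,\infty)^2$ and homogeneous of degree one. The diffusive model is
\begin{equation}\label{P}
\begin{aligned}
\partial_tS&=d_S\Delta S-g(S,I)\,,&\partial_tI&=d_I\Delta I+g(S,I)&&\text{in }(0,\infty)\times\Omega\,,\\
\partial_\nu S&=0\,,&\partial_\nu I&=0&&\text{on }(0,\infty)\times\partial\Omega\,,
\end{aligned}
\end{equation}
where $\Omega\subset\R^n$ is a bounded smooth domain and $\beta,\gamma$ are positive and H\"older continuous on $\overline\Omega$. The network model is
\begin{equation}\label{N}
\dot S_j=d_S(LS)_j-g_j(S_j,I_j)\,,\qquad \dot I_j=d_I(LI)_j+g_j(S_j,I_j)\,,\qquad 1\le j\le J\,,
\end{equation}
where $g_j$ is built from rates $\beta_j,\gamma_j>0$. The matrix $L$ is irreducible, with $L_{jk}\ge0$ for $j\ne k$ and $\sum_jL_{jk}=0$ for all $k$.

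To treat both models at once, $\int$ denotes either the integral over $\Omega$ or the sum over the patches. We write $\bu=(S,I)$, fix the total population $\varrho>0$, and take initial values in the set $\mathcal Z_\varrho$ of continuous $\bu^0=(S^0,I^0)\ge0$ with $\int(S^0+I^0)=\varrho$ and $I^0\not\equiv0$. The solutions are global, stay in $\mathcal Z_\varrho$, and are classical and positive for $t>0$.

Let $\lambda_1$ be the principal eigenvalue of $d_I\Delta+\beta-\gamma$, respectively of $d_IL+\mathrm{diag}(\beta-\gamma)$. According to \cite{ABLN08,CSSW20}, the basic reproduction number exceeds one if and only if $\lambda_1>0$, and then $\mathcal Z_\varrho$ contains exactly one equilibrium $\bu_*=(S_*,I_*)$, which is positive. This is the case when $\beta>\gamma$ everywhere. We call $\bu_*$ \emph{globally stable} if it is stable in $\mathcal Z_\varrho$ and attracts every solution starting in $\mathcal Z_\varrho$, both in the supremum norm.

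Our first result places no restriction on the movement.

\begin{thm}\label{T1}
Let $d_S,d_I>0$. Assume that $m\le\gamma/\beta\le M$ everywhere, where $0<m\le M<1$ and
\begin{equation}\label{C}
m\ge M(2M-1)\,.
\end{equation}
Then $\bu_*$ is globally stable for \eqref{P} and for \eqref{N}. More precisely, for each $\delta>0$ there are $C,\kappa>0$ such that
\begin{equation}\label{exp}
\|\bu(t)-\bu_*\|_\infty\le Ce^{-\kappa t}\|\bu^0-\bu_*\|_\infty\,,\qquad t\ge0\,,
\end{equation}
whenever $\bu^0\in\mathcal Z_\varrho$ and $\int I^0\ge\delta$.
\end{thm}

In terms of the local reproduction number $R=\beta/\gamma$, the hypothesis reads
\begin{equation*}
R_{\min}>1\,,\qquad R_{\max}\,(2-R_{\min})\le R_{\min}^2\,.
\end{equation*}
In particular, \emph{the conjecture is true whenever $\beta\ge2\gamma$}. It is also true, for instance, when $3/2\le R\le9/2$.

We next show that \eqref{C} is the exact answer on networks. Only $m<1$ is of interest, since there is no endemic equilibrium when $\gamma\ge\beta$ everywhere.

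\begin{thm}\label{T2}
Fix $d_S\ne d_I$ and $0<m\le M$ with $m<1$. The following are equivalent:
\begin{itemize}
\item[(a)] $m\ge M(2M-1)$;
\item[(b)] $\bu_*$ is globally stable for \eqref{N}, for every network and all rates with $m\le\gamma_j/\beta_j\le M$ and $\lambda_1>0$.
\end{itemize}
If \textup{(a)} fails, then there is a directed cycle with rates satisfying $m\le\gamma_j/\beta_j<\min\{M,1\}$ for which $\bu_*$ is linearly unstable. On the same cycle there are also rates in this range for which \eqref{N} has a positive non-stationary periodic solution.
\end{thm}

Thus, for any $d_S\ne d_I$, the constant $2$ in the condition $\beta\ge2\gamma$ cannot be lowered on networks. In the examples, the two populations travel around the cycle at different speeds. Their oscillations are then in opposite phases at the very patches where our functional fails to decrease. The mechanism is related to the differential flow instability of \cite{RM92}.

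On a fixed domain this cannot happen when the two rates are close, no matter how large or irregular $\beta$ and $\gamma$ are.

\begin{thm}\label{T3}
For every bounded smooth domain $\Omega$ there is $\varepsilon_0>0$, depending only on $\Omega$, with the following property. If $|d_I/d_S-1|\le\varepsilon_0$, then $\bu_*$ is globally stable for \eqref{P} for all $\beta$ and $\gamma$ with $\lambda_1>0$.
\end{thm}

The point of Theorem~\ref{T3} is that $\varepsilon_0$ does not depend on $\beta$, $\gamma$ or $d_S$. A perturbation of the case $d_S=d_I$ in \cite{PL09} would not give this uniformity.

\begin{rem}
The optimality of \eqref{C} is proved for networks with asymmetric movement only. For \eqref{P}, the example of \cite{LSZZ26} shows that some condition beyond $\beta>\gamma$ is needed, while Theorem~\ref{T3} shows that \eqref{C} is not needed for all pairs $d_S\ne d_I$. We do not determine the whole stability region on a given domain.
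\end{rem}

Section~\ref{S3} contains the a priori bounds and the construction of the Liapunov functional. Theorems~\ref{T1} and~\ref{T2} are proved in Section~\ref{S4}, and Theorem~\ref{T3} in Section~\ref{S5}.

\section{A Priori Bounds and Liapunov Functionals}\label{S3}

Throughout this section $\lambda_1>0$. We begin with two-sided bounds. For \eqref{P}, bounds of this kind are known \cite{PZ12}; the short proof below covers both models.

\begin{lem}\label{L1}
For each $\delta>0$ there is $C\ge1$ such that $1/C\le S,I\le C$ for $t\ge2$, whenever $\bu^0\in\mathcal Z_\varrho$ and $\int I^0\ge\delta$.
\end{lem}

\begin{proof}
At any fixed positive time, the kernel of the Neumann heat semigroup lies between two positive constants, and so do the entries of $e^{tL}$. Since $|g|\le CI$, comparison gives
\begin{equation}\label{har}
c\int I(t)\le I(t,x)\le C\int I(t)\,,\qquad t\ge1\,.
\end{equation}
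In particular, $I$ is bounded for $t\ge1$. As $-g\le CI$ and $\int S\le\varrho$, Duhamel's formula on $[t-1,t]$ bounds $S$ for $t\ge2$.

Next, $-g\ge\gamma I-\beta S$ yields
\begin{equation*}
\frac{\rd}{\rd t}\int S\ge(\min\gamma)\Big(\varrho-\int S\Big)-(\max\beta)\int S\,.
\end{equation*}
Hence $\int S\ge c$ for $t\ge1$, and comparison gives $S\ge c$ for $t\ge2$.

Finally, let $\varphi>0$ be an adjoint eigenfunction for $\lambda_1$ and put $X:=\int\varphi I$. By \eqref{har} and the lower bound on $S$,
\begin{equation*}
X'=\lambda_1X-\int\frac{\varphi\beta I^2}{S+I}\ge\lambda_1X-CX^2\,,\qquad t\ge2\,.
\end{equation*}
Therefore $X(t)\ge\min\{X(2),\lambda_1/C\}$. Since $X(2)\ge c\delta$, the lower bound on $I$ follows from \eqref{har}.
\end{proof}

We now set
\begin{equation}\label{sig}
\sigma:=\frac{S_*}{S_*+I_*}\,,\qquad g_*:=g(S_*,I_*)=\beta I_*\Big(\sigma-\frac\gamma\beta\Big)\,,
\end{equation}
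and note that $\int g_*=0$.

\begin{lem}\label{L2}
If $\gamma/\beta\le M<1$ everywhere, then $\sigma\le M$ everywhere.
\end{lem}

\begin{proof}
For \eqref{P}, adding the stationary equations shows that $d_SS_*+d_II_*$ is constant. Thus $\sigma$ is a decreasing function of $I_*$, and $\{\sigma>M\}=\{I_*<v_0\}$ for a constant $v_0$. On this set $g_*>0$. On the other hand,
\begin{equation*}
\int g_*\,(v_0-I_*)_+=-d_I\int_{\{I_*<v_0\}}|\nabla I_*|^2\le0\,,
\end{equation*}
so the set is empty.

For \eqref{N}, the vector $\alpha:=d_SS_*+d_II_*$ is positive and $L\alpha=0$. Now $\sigma_j$ is a decreasing function of $v_j:=I_{*,j}/\alpha_j$, the same for all $j$. At an index $j$ where $v$ is minimal,
\begin{equation*}
-g_{*,j}=d_I\sum_kL_{jk}\alpha_k(v_k-v_j)\ge0\,.
\end{equation*}
Hence $\max\sigma=\sigma_j\le\gamma_j/\beta_j\le M$.
\end{proof}

The next identity is the heterogeneous analogue of \cite[Proposition~3.2]{LW25}. Given a solution, put $p:=S/S_*$ and $q:=I/I_*$. For a convex $\phi\in C^2((0,\infty))$, define
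\begin{equation*}
\mathcal E_\phi:=\int\big[S_*\phi(p)+I_*\phi(q)\big]\,.
\end{equation*}
We also set, for \eqref{P} and \eqref{N} respectively,
\begin{align*}
D_\phi[w,z]&:=\int_\Omega w\,\phi''(z)|\nabla z|^2\,\rd x\,,\\
D_\phi[w,z]&:=\sum_{j\ne k}L_{jk}w_k\big[\phi(z_k)-\phi(z_j)-\phi'(z_j)(z_k-z_j)\big]\,.
\end{align*}

\begin{prop}\label{P1}
For $t>0$,
\begin{equation}\label{id}
\frac{\rd}{\rd t}\mathcal E_\phi+\mathcal D_\phi+\int\beta I_*\,\mathsf r_\phi=0\,,
\end{equation}
where $\mathcal D_\phi:=d_SD_\phi[S_*,p]+d_ID_\phi[I_*,q]\ge0$ and
\begin{equation}\label{r}
\mathsf r_\phi:=\frac{\sigma(1-\sigma)\,q(p-q)}{\sigma p+(1-\sigma)q}\int_q^p\phi''(\xi)\,\rd\xi-\Big(\sigma-\frac\gamma\beta\Big)\int_q^p(\xi-q)\phi''(\xi)\,\rd\xi\,.
\end{equation}
\end{prop}

\begin{proof}
Let $H(\xi):=\xi\phi'(\xi)-\phi(\xi)$, so that $H'(\xi)=\xi\phi''(\xi)$. For positive $w$ and $z$ satisfying the Neumann condition, two integrations by parts give
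\begin{equation*}
\int\phi'(z)\Delta(wz)=-D_\phi[w,z]+\int H(z)\Delta w\,.
\end{equation*}
The same formula holds with $L$ in place of $\Delta$. Indeed,
\begin{equation*}
\sum_j\big[\phi'(z_j)(L(wz))_j-H(z_j)(Lw)_j\big]=\sum_{j,k}L_{jk}w_k\big[\phi(z_j)+\phi'(z_j)(z_k-z_j)\big]\,,
\end{equation*}
and we may subtract $\sum_{j,k}L_{jk}w_k\phi(z_k)=0$. We apply the formula to $(S_*,p)$ and $(I_*,q)$ and use the stationary equations to obtain
\begin{align*}
\frac{\rd}{\rd t}\mathcal E_\phi+\mathcal D_\phi&=\int\Big[g_*\big(H(p)-H(q)\big)-g\big(\phi'(p)-\phi'(q)\big)\Big]\\
&=-\int\Big[\int_q^p(g-\xi g_*)\phi''(\xi)\,\rd\xi\Big]\,.
\end{align*}
It remains to write $g-\xi g_*=(g-qg_*)-(\xi-q)g_*$ and to use \eqref{sig} together with
\begin{equation*}
g-qg_*=\beta I_*q\Big(\frac{S}{S+I}-\sigma\Big)=\beta I_*\frac{\sigma(1-\sigma)\,q(p-q)}{\sigma p+(1-\sigma)q}\,.\qedhere
\end{equation*}
\end{proof}

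The first term in \eqref{r} is non-negative, and so is the last integral. If $\gamma/\beta$ is constant, then $\sigma=\gamma/\beta$ and every $\mathcal E_\phi$ is a Liapunov functional, as in \cite{LW25}. In general the second term has the wrong sign where $g_*>0$. The following inequality controls it.

\begin{lem}\label{L3}
Let $s\in[1/2,1)$. For all $p,q>0$,
\begin{equation}\label{key}
\int_q^p(\xi-q)\,\xi^{-6s}\,\rd\xi\le\frac{q(p-q)}{2\big(sp+(1-s)q\big)}\int_q^p\xi^{-6s}\,\rd\xi\,.
\end{equation}
\end{lem}

\begin{proof}
By homogeneity we may take $q=1$. Put $\ell(p):=1+s(p-1)>0$, and let $F(p)$ be the right-hand side of \eqref{key} minus the left-hand side. Then $F(1)=0$. Since $\big((p-1)/\ell\big)'=\ell^{-2}$,
\begin{equation*}
G(p):=2\ell^2F'(p)=\int_1^p\xi^{-6s}\,\rd\xi-(p-1)\ell(2\ell-1)\,p^{-6s}\,.
\end{equation*}
Now $\big[(p-1)\ell(2\ell-1)\big]'=1+6s(p-1)\ell$, and therefore
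\begin{equation*}
G'(p)=6s(p-1)\ell\,(2\ell-1-p)\,p^{-6s-1}=6s(2s-1)(p-1)^2\ell\,p^{-6s-1}\ge0\,.
\end{equation*}
As $G(1)=0$, we have $F'\le0$ on $(0,1)$ and $F'\ge0$ on $(1,\infty)$. Hence $F\ge0$.
\end{proof}

\begin{rem}
The exponent is forced. With $\xi^{-a}$ in place of $\xi^{-6s}$, the same computation gives $F(p)=(a-6s)(p-1)^3/12+O((p-1)^4)$, which changes sign unless $a=6s$. In particular, \eqref{key} fails for the quadratic functional and for the two logarithmic ones ($a=0,1,2$).
\end{rem}

\begin{cor}\label{C1}
Under the assumptions of Theorem~\ref{T1}, let $s:=\max\{M,1/2\}$ and define $\phi$ by
\begin{equation}\label{phi}
\phi''(\xi)=\xi^{-6s}\,,\qquad\phi(1)=\phi'(1)=0\,.
\end{equation}
Then $\mathsf r_\phi\ge0$ everywhere, so that $\mathcal E_\phi$ is a Liapunov functional.
\end{cor}

\begin{proof}
Only the points where $\sigma>\gamma/\beta$ need attention. We have $\sigma\le s$ by Lemma~\ref{L2} and $\gamma/\beta\ge s(2s-1)$ by \eqref{C}. Consequently,
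\begin{equation*}
0<\frac{\sigma-\gamma/\beta}{\sigma}\le1-\frac{\gamma}{\beta s}\le2(1-s)\,,\qquad
\frac{\sigma p+(1-\sigma)q}{1-\sigma}\le\frac{sp+(1-s)q}{1-s}\,.
\end{equation*}
Multiplying these inequalities gives
\begin{equation*}
\frac{\sigma-\gamma/\beta}{2\big(sp+(1-s)q\big)}\le\frac{\sigma(1-\sigma)}{\sigma p+(1-\sigma)q}\,.
\end{equation*}
Combined with \eqref{key}, this shows that $\mathsf r_\phi\ge0$.
\end{proof}

\section{Long-Term Behavior}\label{S4}

We first turn the Liapunov functional into a rate of convergence. We then construct an unstable equilibrium when \eqref{C} fails, and finally deduce the existence of periodic solutions.

\subsection{Global Convergence}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $\phi$ be given by \eqref{phi} and let $t\ge2$. By Lemma~\ref{L1}, $p$ and $q$ stay in a compact subset of $(0,\infty)$ that depends on $\bu^0$ only through $\delta$. Thus $\mathcal E_\phi$ is comparable to $\|p-1\|_2^2+\|q-1\|_2^2$.

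Put $\mathcal P:=-\rd\mathcal E_\phi/\rd t$, and let $\bar p,\bar q$ be the spatial means of $p,q$. By \eqref{id}, Corollary~\ref{C1} and Poincar\'e's inequality,
\begin{equation*}
\|p-\bar p\|_2^2+\|q-\bar q\|_2^2\le C\mathcal D_\phi\le C\mathcal P\,.
\end{equation*}
On a network, Poincar\'e's inequality follows from the irreducibility of $L$.

Since $\int g_*=0$, the set $\Omega_-:=\{g_*\le0\}$ has positive measure. On this set both terms in \eqref{r} contribute non-negatively, and the first is at least $c(p-q)^2$. Hence $\int_{\Omega_-}(p-q)^2\le C\mathcal P$, which implies $|\bar p-\bar q|^2\le C\mathcal P$. So $p$ and $q$ both lie within distance $C\sqrt{\mathcal P}$ of the constant $\bar p$ in $L_2$. The conservation law
\begin{equation*}
\int\big[S_*(p-1)+I_*(q-1)\big]=0
\end{equation*}
then gives $|\bar p-1|^2\le C\mathcal P$. We conclude that $\mathcal E_\phi\le C\mathcal P$, and therefore
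\begin{equation*}
\|\bu(t)-\bu_*\|_2\le Ce^{-\kappa t}\|\bu(2)-\bu_*\|_2\,,\qquad t\ge2\,.
\end{equation*}

As $g$ is Lipschitz continuous, $\bu-\bu_*$ solves a linear system with bounded coefficients. This yields $\|\bu(t+1)-\bu_*\|_\infty\le C\|\bu(t)-\bu_*\|_2$ for $t\ge0$, and $\|\bu(t)-\bu_*\|_\infty\le C\|\bu^0-\bu_*\|_\infty$ for $t\le3$. The estimate \eqref{exp} follows.
\end{proof}

\subsection{Instability on Directed Cycles}

In this subsection and the next, $d_S\ne d_I$, $m<1$ and $m<M(2M-1)$. We take $(LS)_j=S_{j-1}-S_j$ with $j\in\mathbb Z/J\mathbb Z$. By homogeneity the value of $\varrho$ plays no role.

Choose $\sigma_+\in(0,\min\{M,1\})$ so close to the right endpoint that
\begin{equation}\label{sp}
m<\sigma_+(2\sigma_+-1)<\sigma_+\,.
\end{equation}
Define $S_+,I_+>0$ by $d_SS_++d_II_+=1$ and $S_+/(S_++I_+)=\sigma_+$. For small $\varepsilon>0$, put
\begin{equation*}
S_-:=S_+-\frac{\varepsilon}{d_S}\,,\qquad I_-:=I_++\frac{\varepsilon}{d_I}\,,\qquad\sigma_-:=\frac{S_-}{S_-+I_-}\,.
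\end{equation*}
For an integer $k\ge1$, a \emph{cell} consists of the following $2k+2$ consecutive patches, listed with their equilibrium values and rates:
\begin{equation*}
\begin{array}{l|c|c|c}
\text{patches}&(S_*,I_*)&\beta&\gamma/\beta\\ \hline
k\text{ neutral patches}&(S_+,I_+)&k^{-2}&\sigma_+\\
\text{one source}&(S_-,I_-)&\varepsilon/\big((\sigma_--m)I_-\big)&m\\
k\text{ neutral patches}&(S_-,I_-)&k^{-2}&\sigma_-\\
\text{one sink}&(S_+,I_+)&1&\sigma_++\varepsilon/I_+
\end{array}
\end{equation*}
The cycle is made of $l$ identical cells. By \eqref{sig}, $g_*$ equals $0$ on the neutral patches, $\varepsilon$ on the sources and $-\varepsilon$ on the sinks. Hence the listed values form an equilibrium of \eqref{N}. We always take $\varepsilon$ so small that
\begin{equation}\label{small}
\sigma_+(2\sigma_+-1)<\sigma_-\,,\qquad\sigma_++\varepsilon/I_+<\min\{M,1\}\,.
\end{equation}
Then all ratios $\gamma_j/\beta_j$ and all $\sigma_j$ belong to $[m,\min\{M,1\})$.

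\begin{prop}\label{P2}
There are $\varepsilon$, $k$ and $l$ such that the linearization of \eqref{N} at this equilibrium has an eigenvalue with positive real part.
\end{prop}

\begin{proof}
The partial derivatives of $g_j$ at the equilibrium are
\begin{equation*}
a_j:=\beta_j(1-\sigma_j)^2\,,\qquad b_j:=\beta_j\sigma_j^2-\gamma_j\,.
\end{equation*}
For a perturbation $(\hat S,\hat I)$, let $\bv_j:=(d_S\hat S_j,d_I\hat I_j)^\top$. The eigenvalue problem reads
\begin{equation}\label{tr}
\bv_{j-1}=(\Id+\lambda\mathsf D+G_j)\bv_j\,,
\end{equation}
where
\begin{equation*}
\mathsf D:=\mathrm{diag}\Big(\frac1{d_S},\frac1{d_I}\Big)\,,\qquad G_j:=\binom{1}{-1}\Big(\frac{a_j}{d_S},\frac{b_j}{d_I}\Big)\,.
\end{equation*}
Let $T_k(\lambda)$ be the product of the matrices in \eqref{tr} over one cell, so that $\bv_0=T_k(\lambda)\bv_{2k+2}$.

\smallskip\noindent\emph{Step 1: long cells.} Since $d_S\ne d_I$, there is $\omega\in\R$ with $\omega(1/d_I-1/d_S)=\pi$. Then $e^{i\omega\mathsf D}=e^{i\omega/d_S}Z$ with $Z:=\mathrm{diag}(1,-1)$. On the neutral patches $G_j=O(k^{-2})$. Therefore
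\begin{equation}\label{lim}
\lim_{k\to\infty}T_k(i\omega/k)=e^{2i\omega/d_S}Q_\varepsilon\,,\qquad Q_\varepsilon:=Z(\Id+G_{\rm so})Z(\Id+G_{\rm si})\,,
\end{equation}
where the subscripts refer to the source and the sink.

\smallskip\noindent\emph{Step 2: an eigenvalue of $Q_\varepsilon$.} The matrix $Q_\varepsilon$ is smooth in $\varepsilon$ near $0$. At $\varepsilon=0$ we have $G_{\rm so}=0$ and $a_{\rm si}>0>b_{\rm si}$. The eigenvalues of $Q_0$ are thus $1$ and $1+a_{\rm si}/d_S-b_{\rm si}/d_I>1$. The first has the left eigenvector $\mathbf e:=(1,1)$ and the right eigenvector $\bv_+:=(d_SS_+,d_II_+)^\top$, with $\mathbf e\bv_+=1$.

Since $\mathbf eG_{\rm si}=0$ for all $\varepsilon$, the perturbed eigenvalue is $1+\mathbf eZG_{\rm so}Z\bv_++O(\varepsilon^2)$. Using $(1-\sigma_+)S_+=\sigma_+I_+$, we find
\begin{align*}
\mathbf eZG_{\rm so}Z\bv_+&=2(a_{\rm so}S_+-b_{\rm so}I_+)\\
&=2\beta_{\rm so}I_+\big[\sigma_+(1-\sigma_+)-\sigma_+^2+m\big]+O(\varepsilon^2)\\
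&=-2\varepsilon\,\frac{\sigma_+(2\sigma_+-1)-m}{\sigma_+-m}+O(\varepsilon^2)\,.
\end{align*}
By \eqref{sp}, we can fix $\varepsilon>0$ such that $Q_\varepsilon$ has an eigenvalue of modulus less than one. By \eqref{lim}, we can then fix $k$ such that $T_k(i\omega/k)$ has the same property.

\smallskip\noindent\emph{Step 3: closing the cycle.} As $\xi\to+\infty$, we have $T_k(\xi+i\omega/k)^{-1}\to0$. The smallest modulus of an eigenvalue of $T_k(\xi+i\omega/k)$ therefore equals one for some $\xi>0$. In other words,
\begin{equation}\label{det}
\det\big(T_k(\lambda)-\zeta\,\Id\big)=0
\end{equation}
has a solution with $\operatorname{Re}\lambda>0$ and $|\zeta|=1$.

The left-hand side of \eqref{det} is a polynomial in $\lambda$ whose leading coefficient does not depend on $\zeta$. Its roots depend continuously on $\zeta$, so we may assume that $\zeta^l=1$ for some integer $l\ge1$. Let $\bv_{2k+2}$ be an eigenvector of $T_k(\lambda)$ for $\zeta$. Define $\bv_{2k+1},\dots,\bv_0$ by \eqref{tr}, and extend by $\bv_{j+2k+2}=\zeta^{-1}\bv_j$. This gives a non-zero solution to \eqref{tr} on the cycle with $l$ cells.
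\end{proof}

Since $\lambda\ne0$, the eigenvector satisfies $\sum_j(\hat S_j+\hat I_j)=0$. The instability thus takes place within $\mathcal Z_\varrho$.

\subsection{Periodic Solutions}

We use the following form of the Hopf bifurcation theorem, which allows multiple eigenvalues \cite{CMY78,Fie85}. Let $\dot y=F(y,\mu)$ be a real analytic family of ordinary differential equations with $F(0,\mu)=0$, and set $\mathcal L(\mu):=D_yF(0,\mu)$. Assume that
\begin{itemize}
\item $\mathcal L(\mu_0)$ is invertible;
\item $\mathcal L(\mu)$ has no eigenvalue on the imaginary axis for small $|\mu-\mu_0|>0$;
\item the number of eigenvalues with positive real part, counted with multiplicity, differs on the two sides of $\mu_0$.
\end{itemize}
Then every neighborhood of $(0,\mu_0)$ contains a non-stationary periodic orbit.

\begin{proof}[Proof of Theorem~\ref{T2}]
If (a) holds, then $M<1$ because $m<1$, and (b) follows from Theorem~\ref{T1}. If (a) fails, then Proposition~\ref{P2} shows that (b) fails. It remains to find a periodic solution.

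On the cycle of Proposition~\ref{P2}, consider the rates
\begin{equation*}
\beta_j+\mu\,,\qquad\gamma_j+\mu\sigma_j\,,\qquad\mu\ge0\,.
\end{equation*}
They leave the equilibrium unchanged. Their ratio is a convex combination of $\gamma_j/\beta_j$ and $\sigma_j$, so it stays in $[m,\min\{M,1\})$. Let $\mathcal L(\mu)$ be the linearization restricted to perturbations with zero total population. It is affine in $\mu$ and is unstable for small $\mu\ge0$. As $\mu\to\infty$, the ratios tend to $\sigma_\pm$. By \eqref{small}, Theorem~\ref{T1} applies for large $\mu$, and \eqref{exp} shows that all eigenvalues of $\mathcal L(\mu)$ then have negative real part.

We claim that $\mathcal L(\mu)$ is invertible for all $\mu\ge0$. Let $\bv$ solve \eqref{tr} with $\lambda=0$ and the modified rates. Then $\mathbf e\bv_j$ does not depend on $j$. By homogeneity of $g$, $(d_SS_*,d_II_*)$ also solves \eqref{tr} with $\lambda=0$. After subtracting a multiple of it, we may assume that $\bv_j=(-y_j,y_j)^\top$. With $Y_j:=d_II_{*,j}$, we then have
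\begin{equation*}
y_{j-1}=\Big(1-\frac{b_j}{d_I}+\frac{a_j}{d_S}\Big)y_j\,,\qquad
0<\frac{Y_{j-1}}{Y_j}=1-\frac{b_j}{d_I}-\frac{a_jS_{*,j}}{Y_j}\,.
\end{equation*}
Since $a_j>0$, the product of the factors in the first relation around the cycle exceeds $\prod_jY_{j-1}/Y_j=1$. Hence $y=0$. The kernel of the full linearization is thus spanned by $\bu_*$, whose total population is not zero. This proves the claim.

The product of all sums of two eigenvalues of $\mathcal L(\mu)$ is a polynomial in $\mu$. It does not vanish for large $\mu$, so $\mathcal L(\mu)$ has imaginary eigenvalues for only finitely many $\mu\ge0$. The number of unstable eigenvalues must change at one of these values $\mu_0>0$. The Hopf theorem provides periodic orbits near $\bu_*$, and they are positive.
\end{proof}

\section{Nearly Equal Diffusion Rates}\label{S5}

We now prove Theorem~\ref{T3}. After rescaling time, $d_S=1$ and $d_I=1+\varepsilon$, and we assume $|\varepsilon|\le1/2$. With $N:=S+I$ and $w:=N+\varepsilon I$, system \eqref{P} becomes
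\begin{equation}\label{NI}
\partial_tN=\Delta w=\Delta N+\varepsilon\Delta I\,,\qquad\partial_tI=d_I\Delta I+I\Big(\beta-\gamma-\beta\frac IN\Big)\,,
\end{equation}
and $N/2\le w\le3N/2$.

Let $\bu$ be a solution defined for all $t\in\R$, with $S$ and $I$ lying between two positive constants. By Schauder estimates, $\partial_tN$ is bounded, and so
\begin{equation*}
K:=\sup\left\{\frac{|\ln N(t+h,x)-\ln N(t,x)|}{\sqrt{|h|}}\ :\ t\in\R\,,\ h\ne0\,,\ x\in\Omega\right\}<\infty\,.
\end{equation*}
We shall show that $K=0$ when $|\varepsilon|$ is small. The rates $\beta$ and $\gamma$ enter only through the next lemma, whose conclusion does not involve them.

\begin{lem}\label{L4}
We have $|\ln I(t+h,x)-\ln I(t,x)|\le K\sqrt{|h|}$ for all $t,h\in\R$ and $x\in\Omega$.
\end{lem}

\begin{proof}
Put $\Lambda:=e^{K\sqrt{|h|}}$ and $z:=I(\cdot+h)/I$. Then $z$ is bounded and satisfies the Neumann condition. By \eqref{NI},
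\begin{equation*}
\partial_tz-d_I\Delta z-2d_I\nabla\ln I\cdot\nabla z=\frac{\beta I}{N}\,z\Big(1-\frac{Nz}{N(\cdot+h)}\Big)\le\frac{\beta I}{N}\,z\Big(1-\frac z\Lambda\Big)\,.
\end{equation*}
Let $c:=\inf\beta I/N>0$. For any $t_0$, the solution to $y'=cy(1-y/\Lambda)$ with $y(t_0)=\max\{\Lambda,\sup z\}$ is a supersolution for $t\ge t_0$. Letting $t_0\to-\infty$ gives $z\le\Lambda$. The lower bound follows on replacing $h$ by $-h$.
\end{proof}

Let $P_\tau:=e^{\tau\Delta}$ be the Neumann heat semigroup and $k_\tau$ its kernel. With $V(\tau):=\min\{\tau,1\}^{n/2}$, there are $c,C>0$ depending only on $\Omega$ such that
\begin{equation*}
k_\tau(x,y)\ge\frac{c}{V(\tau)}e^{-C|x-y|^2/\tau}\,,\qquad|\partial_\tau^2k_\tau(x,y)|\le\frac{C}{\tau^2V(\tau)}e^{-c|x-y|^2/\tau}
\end{equation*}
for all $\tau>0$, see \cite{Dav97,GS11}. Consequently there are $A,C_0\ge1$, depending only on $\Omega$, such that
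\begin{equation}\label{ker}
|\Delta^2P_\tau f|\le C_0\tau^{-2}P_{A\tau}|f|\,,\qquad\tau>0\,,\ f\in C(\overline\Omega)\,.
\end{equation}
We introduce
\begin{equation*}
U(\tau,t):=P_\tau N(t)\,,\qquad W(\tau,t):=P_\tau w(t)\,,\qquad\Gamma(\tau):=\sup_{t,x}\frac{\tau|\partial_\tau W|}{W}\,.
\end{equation*}
Then $U/2\le W\le3U/2$, and $\partial_tU=\partial_\tau W$ by \eqref{NI}. In particular,
\begin{equation}\label{dU}
|\partial_t\ln U(\tau,t)|\le\frac{3\Gamma(\tau)}{2\tau}\,.
\end{equation}
The next estimate is a pointwise relative version of maximal regularity in spaces of functions that are H\"older continuous in time \cite[Chapter~4]{Lun95}.

\begin{lem}\label{L5}
There is $C_1\ge1$, depending only on $\Omega$, such that $|\varepsilon|\le1/(8C_1)$ implies
\begin{equation}\label{Gam}
\Gamma(\tau)\le C_1|\varepsilon|\min\{1,K\sqrt\tau\}\,,\qquad\tau>0\,.
\end{equation}
\end{lem}

\begin{proof}
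Apply $\Delta P_\tau$ to Duhamel's formula for $N$ on $[t-T,t]$ and let $T\to\infty$. Since $\Delta P_\tau$ decays exponentially in operator norm as $\tau\to\infty$,
\begin{equation*}
\Delta U(\tau,t)=\varepsilon\int_0^\infty\Delta^2P_{\tau+s}I(t-s)\,\rd s\,,\qquad\Delta P_\tau I(t)=-\int_0^\infty\Delta^2P_{\tau+s}I(t)\,\rd s\,.
\end{equation*}
Therefore
\begin{equation*}
\partial_\tau W(\tau,t)=\varepsilon\int_0^\infty\Delta^2P_{\tau+s}\big[I(t-s)-I(t)\big]\,\rd s\,.
\end{equation*}
By Lemma~\ref{L4} and $I\le N$,
\begin{equation*}
|I(t-s)-I(t)|\le\min\{1,K\sqrt s\}\big(N(t-s)+N(t)\big)\,.
\end{equation*}
With $\rho:=A(\tau+s)$, we thus infer from \eqref{ker} that
\begin{equation}\label{dW}
|\partial_\tau W(\tau,t)|\le C_0|\varepsilon|\int_0^\infty\frac{\min\{1,K\sqrt s\}}{(\tau+s)^2}\big[U(\rho,t-s)+U(\rho,t)\big]\,\rd s\,.
\end{equation}

Suppose that $\Gamma\le1/4$ on $[\tau,\infty)$. Since $\rho\ge\max\{s,\tau\}$, it follows from \eqref{dU} and the definition of $\Gamma$ that
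\begin{equation*}
U(\rho,t-s)\le e\,U(\rho,t)\,,\qquad U(\rho,t)\le2W(\rho,t)\le2(\rho/\tau)^{1/4}W(\tau,t)\,.
\end{equation*}
We insert these bounds in \eqref{dW} and substitute $s=\tau y$ to obtain
\begin{equation*}
\Gamma(\tau)\le2(1+e)C_0A^{1/4}|\varepsilon|\min\{1,K\sqrt\tau\}\int_0^\infty\frac{1+\sqrt y}{(1+y)^{7/4}}\,\rd y\,.
\end{equation*}
This is \eqref{Gam} at the point $\tau$, with a constant $C_1$ depending only on $\Omega$. If $|\varepsilon|\le1/(8C_1)$, it gives $\Gamma(\tau)\le1/8$.

Since $w$ lies between two positive constants, $\Gamma$ is continuous on $(0,\infty)$ and tends to zero at infinity. By the implication just proved, $\Gamma$ cannot reach the value $1/4$ as $\tau$ decreases from infinity. Hence \eqref{Gam} holds for all $\tau>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $|\varepsilon|\le\varepsilon_0:=1/(8C_1+16)$, and let $\bu$ be as above. Fix $h>0$. With $\theta:=I/N$ and $\Theta:=P_hI/P_hN$, both with values in $(0,1)$, we have
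\begin{equation*}
\ln N(t)=\ln\frac{w(t)}{W(h,t)}+\ln U(h,t)+\ln\big(1+\varepsilon\Theta(t)\big)-\ln\big(1+\varepsilon\theta(t)\big)\,.
\end{equation*}
We estimate the change of each term between the times $t$ and $t+h$.

By \eqref{Gam}, the first term is at all times bounded in modulus by
\begin{equation*}
\int_0^h\frac{\Gamma(\tau)}{\tau}\,\rd\tau\le2C_1|\varepsilon|K\sqrt h\,.
\end{equation*}
By \eqref{dU} and \eqref{Gam}, the second changes by at most $\frac32C_1|\varepsilon|K\sqrt h$. By Lemma~\ref{L4} and the positivity of $P_h$, both $\ln\theta$ and $\ln\Theta$ change by at most $2K\sqrt h$, and hence so do $\theta$ and $\Theta$. Each of the last two terms therefore changes by at most $4|\varepsilon|K\sqrt h$. Altogether,
\begin{equation*}
K\le(6C_1+8)|\varepsilon|K\,,
\end{equation*}
so that $K=0$. By Lemma~\ref{L4}, $\bu$ is stationary.

Finally, fix $\delta>0$. Consider solutions $\bu_k$ starting in $\mathcal Z_\varrho$ with $\int I_k^0\ge\delta$, and times $t_k\to\infty$. By Lemma~\ref{L1} and Schauder estimates, a subsequence of $\bu_k(t_k+\cdot)$ converges locally uniformly to a solution on $\R\times\overline\Omega$. This limit lies between two positive constants and has total population $\varrho$. It is stationary by the above, and so it equals $\bu_*$. Thus $\|\bu(t)-\bu_*\|_\infty\to0$ as $t\to\infty$, uniformly over all $\bu^0\in\mathcal Z_\varrho$ with $\int I^0\ge\delta$. Together with continuous dependence on bounded time intervals, this proves that $\bu_*$ is globally stable.
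\end{proof}

\end{document}
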